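\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}

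\title{Resolutions of Finite Type for\\ the Lawvere Theories of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Oates and Powell proved that the identities of a finite group follow from finitely many of them. We prove a homological version of their theorem in all dimensions: the Lawvere theory of the variety generated by any finite group is of type $\FP_\infty$. The resolution cannot be obtained from a complete term rewriting system, because the theory of a nontrivial finite group has none. It is also not a formal consequence of a finite basis, because there is a finitely based finite algebra whose theory is not of type $\FP_3$. As applications, cohomology in the variety generated by a finite group is described by finitely many cocycle identities in each dimension, and the mod $p$ Betti numbers of the free groups of the variety are exponential polynomials in the rank.
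\end{abstract}

\section{Introduction}
In this paper, we show that the equational theory of a finite group has a free resolution that is finitely generated in every dimension. We first recall where this finiteness condition comes from.

A finite presentation of a monoid $M$ gives a free resolution of $\bbZ$ over $\bbZ M$ that is finitely generated up to dimension $2$. If the presentation is a complete rewriting system, the resolution can be chosen finitely generated in all dimensions \cite{anick,brown}. Squier used dimension $3$ to find monoids with decidable word problem and no finite complete presentation \cite{squier}.

Equational theories behave in a similar way. To a Lawvere theory $\bfL$, Jibladze and Pirashvili attached a ringoid $\cU_\bfL$ and a $\cU_\bfL$-module $\Omega_\bfL$ whose Ext groups are the cohomology groups of $\bfL$ \cite{jp}. We say that $\bfL$ is \emph{of type $\FP_n$} if there is a free resolution
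\begin{equation}\label{eqn:res}
\dots\to\cQ_2\to\cQ_1\to\cQ_0\to\Omega_\bfL\to0
\end{equation}
in which $\cQ_0,\dots,\cQ_n$ are finitely generated, and \emph{of type $\FP_\infty$} if all $\cQ_i$ can be chosen finitely generated. The generators of $\cQ_1$ and $\cQ_2$ play the roles of operations and axioms, those of $\cQ_3$ are identities among the axioms, and so on. Starting from a finite complete term rewriting system, Malbos and Mimram constructed \eqref{eqn:res} up to dimension $3$ \cite{mm}, and Ikebuchi constructed it in all dimensions \cite{ikebuchi}.

Many theories are finitely axiomatizable for reasons unrelated to rewriting. The classical example is the theorem of Oates and Powell that the identities of a finite group have a finite basis \cite{op,kn}. It is natural to ask whether this finiteness continues in higher dimensions. The constructions above do not apply, since the theory of a nontrivial finite group has no complete term rewriting system over any signature (Proposition~\ref{prop:notrs}). Moreover, for finite algebras in general the answer is negative already in dimension $3$ (Proposition~\ref{prop:example}). Our main result is that for groups the answer is positive.

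\begin{theorem}\label{thm:main}
For every finite group $G$, the Lawvere theory of the variety generated by $G$ is of type $\FP_\infty$.
\end{theorem}

In concrete terms, the variety $\cV$ generated by $G$ has an analogue of the bar resolution. Cohomology relative to $\cV$, in the sense of \cite{bb,lg}, is computed for all groups in $\cV$ by one complex, whose cochains are finite tuples of functions and whose differentials are given by finitely many group words (Corollary~\ref{cor:cocycles}). The main step of the proof is the following result on ordinary group homology.

\begin{theorem}\label{thm:betti}
Let $F_r$ be the free group of rank $r$ in the variety generated by a finite group, let $p$ be a prime, and let $n\ge0$. The functor $F_r\mapsto H_n(F_r;\bbF_p)$, on the category of these groups and all homomorphisms, has a finite composition series. There are polynomials $f_1,\dots,f_l\in\mathbb{Q}[t]$ and positive integers $a_1,\dots,a_l$ such that
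\[
\dim H_n(F_r;\bbF_p)=\sum_{j=1}^l f_j(r)\,a_j^{\,r}\qquad\text{for all }r\ge0.
\]
\end{theorem}

The closest earlier results concern abelian groups and modules. For $G=\bbZ/p$, Theorem~\ref{thm:main} is a case of Schwartz's lemma on polynomial functors \cite[\S10]{fls}, which Djament and Touz\'e extended to other additive categories \cite{dt}. For the variety of all abelian groups, the corresponding statement is the Breen--Deligne resolution \cite[Appendix to Lecture IV]{scholze}. Our final induction is modeled on Deligne's argument given there. It uses that the terms of the bar complex are representable functors, a fact that Moravec has also applied to relatively free groups \cite{moravec}.

For a general finite group, $H_n(F_r;\bbF_p)$ is not a polynomial functor. We show that it is assembled from polynomial functors indexed by the quotients of $F_r$ of bounded order. We separate these quotients from each other by the Frattini argument. We control the functions on the set of quotients by using that Frobenius vanishes on the higher homotopy groups of a simplicial commutative ring (see \cite[\S11]{bs}). The proof uses neither the Oates--Powell theorem nor the classification of finite simple groups. Our results are homological, and we do not give a new proof of the finite basis theorem itself.

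The paper is organized in the following way.
\begin{itemize}
\item In Section 2, we recall modules over Lawvere theories and prove the two negative statements mentioned above.
\item In Section 3, we prove finiteness properties of polynomial functors and of functors of functions on surjections.
\item In Section 4, we combine these two kinds of functors into the class of \emph{tame} functors, and show that the homology of relatively free groups is tame.
\item In Section 5, we prove Theorem~\ref{thm:main}.
\item In Section 6, we give the applications to cocycles and Betti numbers.
\end{itemize}

\section{Lawvere theories and their modules}
\subsection{Modules and resolutions}
Let $\cV$ be a possibly many-sorted variety and $\bfL$ its Lawvere theory, so that $\bfL^{\mathrm{op}}$ is the category of finitely generated free algebras of $\cV$. A \emph{Beck module} $M$ over an algebra $B$ is an abelian group object of $\cV/B$. We write $M_b$ for its fiber over $b\in B$ and $\Der(B,M)$ for its group of sections.

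The ringoid $\cU_\bfL$ is the total ringoid of the enveloping ringoids of the finitely generated free algebras; see \cite[\S3]{jp} or \cite[\S4]{ikebuchi}. We use only the following description of its modules.
\begin{itemize}
\item A left $\cU_\bfL$-module $\cX$ consists of a Beck module $\cX(F)$ over each finitely generated free algebra $F$, together with a map $\cX(F)\to\cX(F')$ over each homomorphism $F\to F'$, compatible with identities and composition.
\item The objects of $\cU_\bfL$ are the elements $\omega$ of finitely generated free algebras $F'$. The free module on one generator at $\omega\in F'$ assigns to $F$ the free Beck module with one generator over $\alpha(\omega)$ for each $\alpha:F'\to F$.
\item $\Omega_\bfL(F)$ represents $\Der(F,-)$. In particular, it is a free Beck module.
\end{itemize}

The \emph{cohomology relative to $\cV$} is $H^n_\cV(B,M)=H^n(\Der(B_\bullet,M))$, where $B_\bullet\to B$ is a simplicial resolution by free algebras. A resolution \eqref{eqn:res} computes it by the following standard argument.

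\begin{lemma}\label{lem:cochains}
Let $\cQ_\bullet\to\Omega_\bfL$ be a free resolution, where $\cQ_n$ has generators at $\omega_i\in F^{(i)}$ for $i\in I_n$. Then $H^*_\cV(B,M)$ is the cohomology of a natural complex with terms
\[
C^n(B,M)=\prod_{i\in I_n}\ \prod_{\alpha:F^{(i)}\to B}M_{\alpha(\omega_i)}.
\]
\end{lemma}
\begin{proof}
The description of free modules makes sense with any algebra $B$ in place of $F$, and the differentials are determined by the images of the generators. So we have a natural complex $\cQ_\bullet(B)$, and we put $C^n(B,M)=\Hom(\cQ_n(B),M)$. If $B$ is free, then by passing to a filtered colimit we see that $\cQ_\bullet(B)$ resolves the free Beck module representing $\Der(B,-)$. Hence $C^\bullet(B,M)$ has cohomology $\Der(B,M)$, concentrated in dimension $0$.

For general $B$, consider the double complex $C^n(B_q,M)$. Its cohomology in the direction of $n$ is $\Der(B_q,M)$. The map $\Hom(F^{(i)},B_\bullet)\to\Hom(F^{(i)},B)$ is a weak equivalence onto a discrete set, so its cohomology in the direction of $q$ is $C^n(B,M)$. Both are concentrated in dimension $0$, and the lemma follows.
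\end{proof}

If $\cV$ is a variety of groups, Beck modules over $B$ are the $\bbZ B$-modules $M$ with $M\rtimes B\in\cV$. All fibers are identified with $M$, and $\Der(B,M)$ is the usual group of derivations.

\subsection{Observations}
In this subsection, we explain why Theorem~\ref{thm:main} follows neither from rewriting nor from a finite basis. The results are not used later.

\begin{proposition}\label{prop:notrs}
The Lawvere theory of the variety generated by a nontrivial finite group is not presented by any complete term rewriting system.
\end{proposition}
\begin{proof}
The free group of the variety on $x,y$ is finite, and $y\ne x^{-1}$. An automorphism of order $2$ of a finite group that has no nontrivial fixed point inverts every element. So the automorphism exchanging $x$ and $y$ fixes some $w\neq1$. Suppose that there is a complete system, and let $t$ be the normal form of $w$. Exchanging $x$ and $y$ in $t$ gives a normal form of $w$ again, which must be $t$. Thus $t$ contains no variable, and $w=1$, a contradiction.
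\end{proof}

The next example is in the spirit of Polin's finite algebras without a finite basis \cite{polin}.

\begin{proposition}\label{prop:example}
There is a finite two-sorted algebra whose identities have a finite basis and whose Lawvere theory is not of type $\FP_3$.
\end{proposition}
\begin{proof}
Consider pairs $(X,W)$ of the following kind. The first sort $X$ is a set. The second sort is a graded $\bbF_2$-vector space $W=W_0\oplus\dots\oplus W_3$ with a differential $d$ of degree $1$. The elements of $X$ act on $W$ by commuting idempotent linear maps of degree $0$, which vanish on $W_0\oplus W_3$ and commute with $d:W_1\to W_2$. These pairs form a variety $\cV$ defined by finitely many operations and identities.

Let $X$ be finite. Decomposing $W_1$ and $W_2$ into joint eigenspaces, we see that $W$ is the same as a representation of the quiver with arrows
\[
0\to(1,\eta)\to(2,\eta)\to3\qquad(\eta:X\to\bbF_2)
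\]
in which all paths of length $2$ act as zero. Let $R(X)$ be the corresponding finite algebra. The finitely generated free algebras of $\cV$ are the pairs $(X,R(X)^m)$. Consider the algebra $(\bbF_2,R(\emptyset))$, where $\bbF_2$ acts by scalars in degrees $1$ and $2$. Each $\eta$ gives a homomorphism from $(X,R(X))$ to this algebra, which kills the vertices indexed by $\eta'\ne\eta$. These homomorphisms separate elements, so this finite algebra generates $\cV$.

Let $S_v$ be the simple $R(X)$-module at the vertex $v$. The first three syzygies of $S_0$ are $\bigoplus_\eta S_{(1,\eta)}$, $\bigoplus_\eta S_{(2,\eta)}$ and $\bigoplus_\eta S_3$. Hence $\Ext^3_{R(X)}(S_0,S_3)$ has dimension $2^{|X|}$. On the other hand, $(X,W\oplus S_3)\to(X,W)$ is a Beck module whose group of sections is $\Hom_{R(X)}(W,S_3)$. Resolving $S_0$ by free $R(X)$-modules, we see that this Ext group is $H^3_\cV((X,S_0),S_3)$. If the theory were of type $\FP_3$, Lemma~\ref{lem:cochains} would bound its dimension by a polynomial in $|X|$.
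\end{proof}

\section{Functors on relatively free groups}
From now on, $G$ is a finite group, $\cV$ is the variety it generates, and $F_r$ is the free group of rank $r$ in $\cV$. Each $F_r$ embeds in a finite power of $G$. We fix a prime $p$ and put $k=\bbF_p$. Tensor products and duals are taken over $k$. For a finite group $B$, we write $O_p(B)$ for its largest normal $p$-subgroup and $O^p(B)$ for its smallest normal subgroup of $p$-power index.

\subsection{Preliminaries on finiteness conditions}
Let $H$ be a finite group in $\cV$. Let $\bfE_H$ be the category whose objects are the surjective homomorphisms $F_r\to H$ and whose morphisms are the homomorphisms over $H$. We usually denote an object by its domain $F$, and we write $K=K(F)$ for the kernel of $F\to H$. There are finitely many objects of each rank. By freeness, there is a morphism from any object to any other.

By a \emph{functor on $\bfE_H$} we mean a functor to finite-dimensional $k$-vector spaces. For any homomorphism $\psi:F_m\to H$, define
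\[
P_\psi(F)=k[\{\alpha:F_m\to F\mid\alpha\text{ lifts }\psi\}].
\]
If $\psi$ is surjective, then $P_\psi$ is representable and hence projective. If $\psi$ is trivial, then $P_\psi=k[K^m]$. We have $P_\psi\otimes P_{\psi'}=P_{(\psi,\psi')}$, where $(\psi,\psi'):F_{m+m'}\to H$.

We call a finite direct sum of representable functors \emph{finite free}. A functor $\Phi$ is \emph{of type $\FP_n$} if there is an exact sequence $Q_n\to\dots\to Q_0\to\Phi\to0$ with all $Q_i$ finite free. It is \emph{of type $\FP_\infty$} if this holds for all $n$. We use the following standard facts freely.

\begin{lemma}\label{lem:fp}
\begin{enumerate}
\item Let $0\to\Phi'\to\Phi\to\Phi''\to0$ be exact. If $\Phi'$ and $\Phi''$ are $\FP_n$, then so is $\Phi$. If $\Phi'$ is $\FP_{n-1}$ and $\Phi$ is $\FP_n$, then $\Phi''$ is $\FP_n$. If $\Phi$ is $\FP_{n-1}$ and $\Phi''$ is $\FP_n$, then $\Phi'$ is $\FP_{n-1}$.
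\item If $\Phi_n\to\dots\to\Phi_0\to\Phi\to0$ is exact and all $\Phi_i$ are $\FP_n$, then so is $\Phi$.
\item Direct summands and tensor products of $\FP_n$ functors are $\FP_n$.
\item A nonnegative chain complex of $\FP_\infty$ functors receives a quasi-isomorphism from a nonnegative complex of finite free functors.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 and the statement on summands are proved as for modules over a ring \cite[\S1]{bieri}, and 2 follows from 1. For tensor products, take the tensor product of the resolutions. For 4, build the complex from resolutions of its terms by successive mapping cones; the term of dimension $i$ contributes only in dimensions $\ge i$.
\end{proof}

\begin{lemma}\label{lem:finset}
\begin{enumerate}
\item Every $P_\psi$ is $\FP_\infty$. In particular, so is the constant functor $k$.
\item Let $\Theta$ be a functor on finite sets that is a subquotient of a finite direct sum of functors $X\mapsto k[X^m]$. Let $X(-)$ be a finite disjoint union of representable set-valued functors on $\bfE_H$. Then $\Theta(X(-))$ is $\FP_\infty$.
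\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $P$ be representable. Since all Hom sets of $\bfE_H$ are nonempty, the complex $\dots\to P\otimes P\to P\to k\to0$ of the full simplex is exact. Its tensor product with $P_\psi$ is a resolution of $P_\psi$ by representable functors.

2. Submodules of finitely generated FI-modules over a field are finitely generated \cite[Theorem A]{cefn}. The functors $k[X^m]$ are the representable functors on finite sets, and they are finitely generated as FI-modules. So $\Theta$ has a resolution by finite direct sums of them. Each $k[X(-)^m]$ is a finite direct sum of functors $P_\psi$, and we apply Lemma~\ref{lem:fp}(2).
\end{proof}

\subsection{Polynomial functors}
Let $D$ be the quotient of $kH$ by its radical. For $F\in\bfE_H$, let $K'$ be the intersection of $K$ with the kernels of all homomorphisms $F\to M\rtimes H$ over $H$, where $M$ runs over the simple $kH$-modules. Then
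\[
Y(F)=K/K'
\]
is a functor from $\bfE_H$ to finite $D$-modules, and it is a quotient of $H_1(K;k)$.

\begin{lemma}\label{lem:Y}
Every $D$-linear map $Y(F)\to Y(F')$ is induced by a morphism $F\to F'$ of $\bfE_H$. For each simple $kH$-module $M$, there is a natural exact sequence
\begin{equation}\label{eqn:der}
0\to\Der(H,M)\to\Der(F,M)\to\Hom_D(Y(F),M)\to0.
\end{equation}
\end{lemma}
\begin{proof}
Choose a minimal family of homomorphisms $F\to M_i\rtimes H$ that is jointly injective on $Y(F)$. For each $i$, the joint kernel in $Y(F)$ of the other members is a nonzero submodule that embeds in $M_i$, so it maps onto $M_i$. Hence $Y(F)\cong\bigoplus_iM_i$ and $F/K'\cong Y(F)\rtimes H$. A $D$-linear map therefore gives a homomorphism $F\to Y(F)\rtimes H\to Y(F')\rtimes H$, which lifts to $F'$ by freeness.

The last map of \eqref{eqn:der} is restriction to $K$. It is defined because derivations correspond to homomorphisms $F\to M\rtimes H$ over $H$. It is surjective by the splitting above, and its kernel consists of the derivations that factor through $H$.
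\end{proof}

\begin{definition}
A functor on $\bfE_H$ is \emph{polynomial} if it has a finite filtration whose factors are subquotients of tensor powers $Y^{\otimes d}$, $d\ge0$.
\end{definition}
Polynomial functors are closed under subquotients, extensions and tensor products.

The group $K^m$ acts simply transitively on the lifts of $\psi:F_m\to H$, by multiplying the images of the generators. Thus $P_\psi$ is naturally a free $k[K^m]$-module of rank one.

\begin{lemma}\label{lem:polyex}
The following functors are polynomial:
\begin{enumerate}
\item $\Der(F,M)^*$ for a simple $kH$-module $M$,
\item $H_1(K;k)$,
\item $P_\psi/I^cP_\psi$, where $\psi:F_m\to H$, $c\ge0$, and $I$ is the augmentation ideal of $k[K^m]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows by dualizing \eqref{eqn:der}. By Shapiro's lemma, $H^1(K;k)=H^1(F;k^H)$. A composition series of $k^H$ gives a filtration of this by subquotients of functors $H^1(F;M)$ with $M$ simple, and these are quotients of $\Der(F,M)$. This proves 2. For 3, note that $I^jP_\psi/I^{j+1}P_\psi$ is a quotient of $(I/I^2)^{\otimes j}$ and that $I/I^2\cong H_1(K;k)^m$.
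\end{proof}

\begin{lemma}\label{lem:poly}
Let $\Phi$ be a polynomial functor on $\bfE_H$. Then $\Phi$ has finite length, and $\dim\Phi(F)$ is a polynomial function of the rank of $F$. If $Y$ is $\FP_n$, then so is $\Phi$.
\end{lemma}
\begin{proof}
We may assume that $\Phi$ is a subquotient of $Y^{\otimes d}$. For a subfunctor $\Theta\subseteq Y^{\otimes d}$ and a finite $D$-module $Z$, let $\tilde\Theta(Z)\subseteq Z^{\otimes d}$ be the sum of the subspaces $\lambda^{\otimes d}(\Theta(F))$ over all $F$ and all $D$-linear $\lambda:Y(F)\to Z$. By Lemma~\ref{lem:Y}, we have $\tilde\Theta\circ Y=\Theta$. Hence $\Phi=\Psi\circ Y$ for a subquotient $\Psi$ of the functor $Z\mapsto Z^{\otimes d}$ on finite $D$-modules.

Write $Z=\bigoplus_iM_i$ with $M_i$ simple. Then $Z^{\otimes d}$ is the direct sum, over the sets $J$ of at most $d$ indices, of the spans of the tensors that involve exactly the summands in $J$. By inclusion--exclusion, the projections are linear combinations of maps $\lambda^{\otimes d}$. So $\Psi(Z)$ inherits the decomposition, and its $J$-part is the $J$-part of $\Psi(\bigoplus_{i\in J}M_i)$. Therefore a subquotient of $\Psi$ is zero if it vanishes on the finitely many modules of length at most $d$. This shows that $\Phi$ has finite length.

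It also shows that $\dim\Psi(Z)$ is a polynomial in the multiplicities of the simple modules in $Z$. A simple module $M$ does not occur in $Y(F_r)$ unless $M\rtimes H\in\cV$. In that case $\Der(F_r,M)=M^r$, so its multiplicity is an affine function of $r$ by \eqref{eqn:der}. This proves the statement on dimensions.

Suppose that $Y$ is $\FP_n$. We use the method of Dold and Puppe \cite{dp}. If $P$ is finite free, then so is the underlying functor of $D\otimes P$. So Lemma~\ref{lem:fp}(1) gives, step by step, an exact sequence of functors to finite $D$-modules
\[
0\to Q_{n+1}\to Q_n\to\dots\to Q_0\to Y\to0
\]
in which $Q_0,\dots,Q_n$ have the form $D\otimes P$. Let $R_\bullet$ be the simplicial object corresponding to $Q_\bullet$ under the Dold--Kan equivalence. Since $D$ is semisimple, $R_\bullet(F)\to Y(F)$ is a simplicial homotopy equivalence for every $F$. Hence the chain complex of $\Psi(R_\bullet)$ is a resolution of $\Phi$. For $i\le n$, we have $R_i=D\otimes k[X(-)]$ with $X(-)$ as in Lemma~\ref{lem:finset}(2), so $\Psi(R_i)$ is $\FP_\infty$ by that lemma. By Lemma~\ref{lem:fp}(2), $\Phi$ is $\FP_n$.
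\end{proof}

In Section 5, we shall prove the following statement by induction on $n$.
\begin{description}
\item[$(\mathrm{Y}_n)$] For every finite group $H\in\cV$, the functor $Y$ on $\bfE_H$ is $\FP_n$.
\end{description}

\begin{lemma}\label{lem:Y1}
$(\mathrm{Y}_1)$ holds.
\end{lemma}
\begin{proof}
The functor $H_1(K;k)$ is the cokernel of a map $k[K^2]\to k[K]$, so it is $\FP_1$. The kernel of $H_1(K;k)\to Y$ is polynomial. It has finite length and is therefore finitely generated.
\end{proof}

\subsection{Functions on surjections}
An \emph{extension of $H$} is a finite group $A\in\cV$ with a surjection $\pi:A\to H$. We write $A^\circ$ for $\ker\pi$. For $F\in\bfE_H$, let $\Sur(F,A)$ be the set of surjective homomorphisms $F\to A$ over $H$.

\begin{definition}
Let $C_A(F)$ be the space of functions $\Sur(F,A)\to k$. For $\alpha:F\to F'$ and $f\in C_A(F)$, put
\[
(\alpha f)(\varphi)=\begin{cases}f(\varphi\alpha)&\text{if $\varphi\alpha$ is surjective,}\\0&\text{otherwise.}\end{cases}
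\]
More generally, for a functor $\Psi$ on $\bfE_A$, we define a functor on $\bfE_H$ by
\[
\Psi^\sharp(F)=\bigoplus_{\varphi\in\Sur(F,A)}\Psi(F,\varphi).
\]
The $\varphi$-component of $\alpha v$ is $\Psi(\alpha)(v_{\varphi\alpha})$ if $\varphi\alpha$ is surjective, and $0$ otherwise.
\end{definition}
With pointwise multiplication, $C_A$ is a functor to commutative $k$-algebras satisfying $a^p=a$. Here algebras need not have a unit, and homomorphisms need not preserve units.

In the rest of this subsection, we assume $O_p(A^\circ)=1$ and write $C=C_A$.

\begin{lemma}\label{lem:Cfg}
$C$ is finitely generated.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_s$ be the simple $kA^\circ$-modules, and let $\tau:kA^\circ\to k$ be the sum of their traces. Fix $F$ and $\varphi\in\Sur(F,A)$. Since $\varphi(K)=A^\circ$, we may regard the $S_i$ as simple $kK$-modules. By Wedderburn's theorem and the separability of finite fields, there is $z_i\in kK$ that has trace $1$ on $S_i$ and annihilates all other simple $kK$-modules.

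For $\varphi'\in\Sur(F,A)$, the value $\tau(\varphi'(z_i))$ is $1$ if $\ker\varphi'$ acts trivially on $S_i$, and $0$ otherwise. The joint kernel of the $S_i$ in $A^\circ$ is $O_p(A^\circ)=1$. So $\prod_i\tau(\varphi'(z_i))$ is $1$ if $\ker\varphi'=\ker\varphi$, and $0$ otherwise. Choose $\alpha:F_{|A|}\to F$ such that $\varphi\alpha$ is surjective. Then the indicator function of $\varphi$ is
\[
\varphi'\mapsto[\varphi'\alpha=\varphi\alpha]\prod_{i=1}^s\tau(\varphi'(z_i)),
\]
where the bracket is $1$ or $0$ according as the equality holds or not. Expanding the $z_i$, we write this as a linear combination of functions of the same form with elements $x_i\in K$ in place of the $z_i$. Each of these is in the image of $C(F_{|A|+s})$ under the morphism $(\alpha,x_1,\dots,x_s):F_{|A|+s}\to F$. Thus $C$ is generated in rank $|A|+s$.
\end{proof}

\begin{lemma}\label{lem:Cfp}
$C$ is $\FP_1$.
\end{lemma}
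\begin{proof}
Choose a surjection $P\to C$, where $P$ is finite free on objects of rank at most $d$, with $d\ge2$. Let $W$ be its kernel, and let $W_0\subseteq W$ be generated by the values of $W$ in rank at most $3d$. Since $P\otimes P$ is projective, the multiplication lifts to $\mu:P\otimes P\to P$. The functors $P^{\otimes2}$ and $P^{\otimes3}$ are generated in rank at most $3d$, so $\mu$ is commutative and associative modulo $W_0$. It follows that the finitely generated functor $W_1=W_0+\mu(P\otimes W_0)$ is an ideal for $\mu$. We show that $C'=P/W_1\to C$ is an isomorphism.

This map is an isomorphism in rank at most $3d$. Hence the commutative algebra $C'(F)$ is spanned by elements with $a^p=a$, and all its elements satisfy this equation. So $C'(F)$ is a finite product of copies of $k$. It is therefore enough to show that each nonzero algebra homomorphism $\chi:C'(F)\to k$ factors through $C(F)$.

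Choose $\alpha:F'\to F$, with $F'$ of rank at most $d$, such that $\chi\circ C'(\alpha)\ne0$. For $x\in F^m$ with $m\le d$, let $\alpha_x:F'*F_m\to F$ extend $\alpha$ by sending the generators $y_i$ of $F_m$ to the $x_i$. Here $*$ is the coproduct in $\cV$, and $F'*F_m$ is an object of $\bfE_H$ by means of $\alpha_x$. Then $\chi\circ C'(\alpha_x)$ is a nonzero algebra homomorphism on $C(F'*F_m)$, so it is evaluation at a unique $\varphi_x\in\Sur(F'*F_m,A)$. By uniqueness, $\alpha_x\beta=\alpha_{x'}$ implies $\varphi_x\beta=\varphi_{x'}$.

Define a map $\varphi:F\to A$ by $\varphi(u)=\varphi_{(u)}(y_1)$. For $w\in F'*F_m$, let $\beta:F'*F_1\to F'*F_m$ fix $F'$ and send $y_1$ to $w$. Then we get $\varphi(\alpha_x(w))=\varphi_x(w)$. Taking $m=2$, we see that $\varphi$ is a homomorphism, and so $\varphi\in\Sur(F,A)$. Taking $m=d$, we see that $\chi$ agrees with evaluation at $\varphi$ on the images of all $C'(\alpha_x)$. These images span $C'(F)$.
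\end{proof}

\begin{lemma}\label{lem:frobenius}
$C$ is $\FP_\infty$.
\end{lemma}
\begin{proof}
Suppose that $C$ is $\FP_n$ with $n\ge1$. Choose a projective resolution $\hat Q_\bullet\to C$, in functors to all vector spaces, whose terms of dimension at most $n$ are finite free. Let $\iota:Q_\bullet\to\hat Q_\bullet$ be the inclusion of these terms. We must show that $W=H_n(Q_\bullet)=\ker(Q_n\to Q_{n-1})$ is finitely generated.

Let $R_\bullet$ be the simplicial functor corresponding to $Q_\bullet$. Since $k=\bbF_p$, the map
\[
R_\bullet\to\Sym^pR_\bullet,\qquad a\mapsto a^p,
\]
is linear. It induces zero on $\pi_n$. Indeed, if $a:S^n\to R_\bullet(F)$ is a pointed map from the simplicial sphere, then $a^p$ factors through the diagonal $S^n\to(S^n)^{\wedge p}$, which is null-homotopic.

The terms of $\Sym^pR_\bullet$ are $\FP_\infty$ by Lemma~\ref{lem:finset}(2). Replace its chain complex by a complex $T_\bullet$ of finite free functors, as in Lemma~\ref{lem:fp}(4). The map above lifts, up to homotopy, to a chain map $f:Q_\bullet\to T_\bullet$ with $H_n(f)=0$. The multiplication of $C$ gives a map $H_0(T_\bullet)\to C$, which lifts to a chain map $g:T_\bullet\to\hat Q_\bullet$. Since $a^p=a$ in $C$, the composite $gf$ induces the identity of $C$. Hence $\iota-gf=\partial h+h\partial$ for some homotopy $h$.

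For $w\in W(F)$, write $f(w)=\partial t$ with $t\in T_{n+1}(F)$. Then $w=\partial g(t)+\partial h(w)$. So $W=\partial g(T_{n+1})+\partial h(Q_n)$, and this is finitely generated.
\end{proof}

\begin{proposition}\label{prop:sharp}
Suppose $O_p(A^\circ)=1$. If $\Psi$ is $\FP_n$ on $\bfE_A$, then $\Psi^\sharp$ is $\FP_n$ on $\bfE_H$.
\end{proposition}
\begin{proof}
The construction $\Psi\mapsto\Psi^\sharp$ is exact, so it suffices to show that $P_\psi^\sharp$ is $\FP_\infty$ for a surjection $\psi:F_m\to A$. The space $P_\psi^\sharp(F)$ has a basis consisting of the pairs $(\alpha,\varphi)$ with $\varphi\alpha=\psi$. Let $\delta\in C(F_m)$ be the indicator function of $\psi$. Then $P^\sharp_\psi$ is the image of the natural idempotent $[\alpha]\otimes f\mapsto[\alpha]\otimes(\alpha\delta)f$ of $P_{\pi\psi}\otimes C$. The latter functor is $\FP_\infty$ by Lemma~\ref{lem:frobenius}.
\end{proof}

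\section{Tame functors}
\subsection{Blocks}
An extension $A$ of $H$ is \emph{admissible} if $O_q(A^\circ)=1$ for all primes $q\ne p$. In this case we put $\bar A=A/O_p(A^\circ)$. This is an extension of $H$ with $O_p(\bar A^\circ)=1$. For $\varphi\in\Sur(F,A)$, let $\bar\varphi:F\to\bar A$ be the induced map.

If $N$ is the kernel of an element of $\Sur(F,\bar A)$, the \emph{block} $C_A(F)_N$ is the space of functions supported on $\{\varphi\mid\ker\bar\varphi=N\}$. The space $C_A(F)$ is the direct sum of its blocks.

\begin{lemma}\label{lem:frattini}
Let $A$ be admissible. For each such $N$, there is an endomorphism $e$ of $F$ in $\bfE_H$ that acts on $C_A(F)$ as the projection onto $C_A(F)_N$.
\end{lemma}
\begin{proof}
Let $N'=O^p(N)$, a normal subgroup of $F$ contained in $K$. Let $q_1,\dots,q_t$ be the primes other than $p$ that divide $|F|$. Put $T_0=F$. For $i=1,\dots,t$, choose a Sylow $q_i$-subgroup $R_i$ of $N'\cap T_{i-1}$, and let $T_i$ be its normalizer in $T_{i-1}$. By the Frattini argument, $T_{i-1}=T_i(N'\cap T_{i-1})$. Hence $F=T_tN'$. Since $F$ is free, there is a homomorphism $e:F\to T_t\subseteq F$ with $e(x)\equiv x$ modulo $N'$.

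Let $\varphi\in\Sur(F,A)$. If $\ker\bar\varphi=N$, then $\varphi(N)$ is a $p$-group. So $\varphi(N')=1$ and $\varphi e=\varphi$. It remains to show that if $\varphi e$ is surjective, then $\ker\bar\varphi=N$.

In this case $\varphi(T_i)=A$ for all $i$. So $\varphi(R_i)$ is a normal $q_i$-subgroup of $A$ contained in $A^\circ$, and it is trivial. Thus $\varphi(N'\cap T_{i-1})$ has order prime to $q_i$. Moreover, $R_i$ is a Sylow subgroup of $N'\cap T_{i-1}\cap\ker\varphi$, and the Frattini argument in $N'\cap T_{i-1}$ gives $\varphi(N'\cap T_{i-1})=\varphi(N'\cap T_i)$. All these groups are therefore equal to $\varphi(N')$, which is a $p$-group. Since $O^p(N')=N'$, we have $\varphi(N')=1$. So $\varphi(N)\subseteq O_p(A^\circ)$, that is, $N\subseteq\ker\bar\varphi$. Both subgroups have index $|\bar A|$, so they are equal.
\end{proof}

\begin{remark}
The endomorphism $e$ cannot in general be chosen to fix a given element of $F$. So the argument does not extend to groups with a distinguished element. For these, the finite basis theorem itself is false \cite{bryant}.
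\end{remark}

Let $A$ be admissible, and let $\Phi$ be a subfunctor of a finite direct sum of copies of $C_A$. By Lemma~\ref{lem:frattini}, $\Phi(F)$ is the direct sum of its intersections $\Phi(F)_N$ with the blocks. Define the \emph{stalk} of $\Phi$ to be the functor on $\bfE_{\bar A}$ given by
\[
\Phi^\flat(F,\chi)=\Phi(F)_{\ker\chi}.
\]
A morphism $\alpha:(F,\chi)\to(F',\chi')$ acts by $\Phi(\alpha)$ followed by the projection onto the block of $\ker\chi'$. This is functorial, because the component of $\alpha f$ at $\ker\chi'$ depends only on the component of $f$ at $\ker\chi$.

\begin{definition}
A functor on $\bfE_H$ is \emph{basic} if it is a subfunctor of a finite direct sum of copies of $C_A$, for some admissible $A$, and its stalk is polynomial. A functor is \emph{tame} if it has a finite filtration whose factors are quotients of basic functors.
\end{definition}
Subfunctors of basic functors are basic. Hence tame functors are closed under subquotients and extensions. The constant functor $k=C_H$ is basic.

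\begin{lemma}\label{lem:tame}
Tame functors have finite length. If $(\mathrm{Y}_n)$ holds, then they are $\FP_n$. In particular, they are $\FP_1$.
\end{lemma}
\begin{proof}
It suffices to consider a basic functor $\Phi$. A subfunctor of $\Phi$ is determined by its stalk, so $\Phi$ has finite length by Lemma~\ref{lem:poly}.

Let $\Gamma$ be the group of automorphisms of $\bar A$ over $H$. It acts freely on $\Sur(F,\bar A)$, and the orbits correspond to the kernels. So $\Gamma$ acts on the functor $\Phi'=(\Phi^\flat)^\sharp$ by permuting the summands, and each $\Phi'(F)$ is a free $k\Gamma$-module. Adding up the components gives a natural isomorphism
\begin{equation}\label{eqn:coinv}
\Phi'\otimes_{k\Gamma}k\cong\Phi.
\end{equation}
A resolution of $k$ by finitely generated free $k\Gamma$-modules therefore gives a resolution of $\Phi$ by finite direct sums of copies of $\Phi'$. Under $(\mathrm{Y}_n)$, the functor $\Phi'$ is $\FP_n$ by Lemma~\ref{lem:poly} and Proposition~\ref{prop:sharp}. Hence so is $\Phi$. The last statement follows from Lemma~\ref{lem:Y1}.
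\end{proof}

\subsection{Tensor products}
\begin{lemma}\label{lem:fgbasic}
If $A$ is admissible, every finitely generated subfunctor $\Phi$ of $C_A$ is basic.
\end{lemma}
\begin{proof}
Let $f\in C_A(F_m)$ be one of finitely many generators of $\Phi$. We extend $f$ by zero to all homomorphisms $F_m\to A$. For each $\psi\in\Sur(F_m,\bar A)$, there is a map $P_\psi\to\Phi^\flat$ of functors on $\bfE_{\bar A}$. At $(F,\chi)$, it sends $[\alpha]$ to the function $\varphi\mapsto f(\varphi\alpha)$ on $\{\varphi\mid\ker\bar\varphi=\ker\chi\}$. These finitely many maps are jointly surjective.

Each such $\varphi$ sends $\ker\chi$ into $O_p(A^\circ)$. Choose $c$ such that the $c$-th power of the augmentation ideal of $k[O_p(A^\circ)^m]$ is zero. Then $[\alpha]\mapsto[\varphi\alpha]$ annihilates $I^cP_\psi$, where $I$ is the augmentation ideal of $k[(\ker\chi)^m]$. So our map factors through $P_\psi/I^cP_\psi$, which is polynomial by Lemma~\ref{lem:polyex}.
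\end{proof}

\begin{lemma}\label{lem:tensor}
Tensor products of tame functors are tame.
\end{lemma}
\begin{proof}
Let $A_1,A_2$ be admissible. The space $C_{A_1}(F)\otimes C_{A_2}(F)$ consists of the functions of pairs $(\varphi_1,\varphi_2)$. The functions supported on the pairs whose image in $A_1\times_HA_2$ has order at least $j$ form a subfunctor. The factors of this filtration are direct sums of functors $C_A$, where $A\subseteq A_1\times_HA_2$ projects onto $A_1$ and $A_2$. Such an $A$ is admissible, since $O_q(A^\circ)$ projects into $O_q(A_1^\circ)$ and $O_q(A_2^\circ)$.

Hence the tensor product $\Phi$ of two basic functors is a finitely generated subfunctor of a functor that has a finite filtration with factors $C_A$, $A$ admissible. We show that any such $\Phi$ is tame by induction on the length of the filtration. The image of $\Phi$ in the top factor is basic by Lemma~\ref{lem:fgbasic}, so it is $\FP_1$. The kernel of the map from $\Phi$ to this image is therefore finitely generated, and it is tame by induction.
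\end{proof}

\subsection{Homology}
In this subsection, we show that the functors $H_n(K;k)$ on $\bfE_H$ are tame.

List the isomorphism classes of extensions of $H$ of order at most $|G||H|$ as $A_0=H,A_1,\dots,A_t$, with nondecreasing orders. Put
\[
V_j=V_j(F)=\bigcap_{i\le j}\ \bigcap_{\varphi\in\Sur(F,A_i)}\ker\varphi,\qquad\Lambda_j=V_{j-1}/V_j.
\]
Then $V_0=K$. Also $V_t=1$, because the homomorphisms $F\to G\times H$ over $H$ separate the elements of $F$. If a homomorphism $F\to A_j$ over $H$ is not surjective, its image occurs earlier in the list, so it kills $V_{j-1}$. In particular, the morphisms of $\bfE_H$ preserve the subgroups $V_j$.

Conjugation by $x\in K$ is an automorphism of $F$ in $\bfE_H$. In this way $K$ acts naturally on $\Phi(F)$ for every functor $\Phi$. If $V_j$ acts trivially on $\Phi$, then $H_b(\Lambda_j;\Phi)$ is again a functor on $\bfE_H$. The action of $K$ on it is the usual conjugation action, so $V_{j-1}$ acts trivially.

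\begin{lemma}\label{lem:layer}
If $\Phi$ is tame and $V_j$ acts trivially on it, where $j\ge1$, then $H_b(\Lambda_j;\Phi)$ is tame for all $b$.
\end{lemma}
\begin{proof}
By the long exact sequence, we may assume that $\Phi$ is simple. Write $A=A_j$ and $\Lambda=\Lambda_j$. The quotient of $A$ by a nontrivial normal subgroup contained in $A^\circ$ occurs earlier in the list. So for $\varphi\in\Sur(F,A)$, the group $\varphi(V_{j-1})$ lies in every such subgroup. Thus $\Lambda$ is trivial, and there is nothing to prove, unless $A^\circ$ contains a unique minimal normal subgroup $Z$ of $A$. In that case evaluation gives an embedding
\begin{equation}\label{eqn:embed}
\Lambda(F)\hookrightarrow\Map(\Sur(F,A),Z).
\end{equation}

\emph{Case 1: $Z$ is an abelian $q$-group with $q\ne p$.} Then $\Lambda$ is a $q$-group. The functor $H_0(\Lambda;\Phi)$ is a quotient of $\Phi$, and the higher homology vanishes.

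\emph{Case 2: $Z$ is an abelian $p$-group.} Then $A$ is admissible, since a nontrivial $O_q(A^\circ)$ would contain $Z$. Non-surjective homomorphisms to $A$ over $H$ kill $V_{j-1}$, so \eqref{eqn:embed} makes $\Lambda$ a subfunctor of $Z\otimes C_A$. We show that its stalk is polynomial.

Let $(F,\chi)\in\bfE_{\bar A}$ and $N=\ker\chi$. Since $|\bar A|<|A|$, we have $V_{j-1}\subseteq N$. Let $I$ be the augmentation ideal of $kN$, and let $N_i=\{x\in N\mid x-1\in I^i\}$. The map $x\mapsto x-1$ embeds $N_i/N_{i+1}$ in $I^i/I^{i+1}$, which is polynomial on $\bfE_{\bar A}$ by Lemma~\ref{lem:polyex}. Every $\varphi$ with $\ker\bar\varphi=N$ maps $N$ into $O_p(A^\circ)$. So it kills $N_c$ for some $c$ depending only on $A$. Therefore the images of the groups $V_{j-1}\cap N_i$ form a finite filtration of $\Lambda^\flat$ with polynomial factors, and $\Lambda$ is basic.

The elements $xv-v$, for $x\in\Lambda$ and $v\in\Phi$, span a subfunctor of $\Phi$. It is proper because $\Lambda$ is a $p$-group, so it is zero. Hence $H_b(\Lambda;\Phi)=H_b(\Lambda;k)\otimes\Phi$. The cohomology ring of the elementary abelian group $\Lambda$ is generated by $\Lambda^*$ and its image under the Bockstein map. Dually, $H_b(\Lambda;k)$ embeds naturally in a finite direct sum of tensor powers of $\Lambda$. We conclude by Lemma~\ref{lem:tensor}.

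\emph{Case 3: $Z$ is nonabelian.} Then $O_q(A^\circ)=1$ for all primes $q$. So $C_A$ is basic by Lemmas~\ref{lem:Cfg} and~\ref{lem:fgbasic}.

For a given $F$, choose a minimal family in $\Sur(F,A)$ that is jointly injective on $\Lambda$. As in Lemma~\ref{lem:Y}, it gives an isomorphism $\Lambda\cong Z^m$, and the factors are minimal normal subgroups of $F/V_j$. They are nonabelian, so every normal subgroup of $F/V_j$ contained in $\Lambda$ is a product of some of them.

The simple functor $\Phi$ is a quotient of a basic functor belonging to some admissible extension $A'$. So $\Phi(F)$ is a direct sum of $K$-stable blocks $\Phi(F)_N$, and $O^p(N)$ acts trivially on $\Phi(F)_N$. The quotient of $\Lambda$ by the image of $V_{j-1}\cap O^p(N)$ is a quotient of a normal subgroup of $F/O^p(N)$. Since $N/O^p(N)$ is a $p$-group and $|F/N|\le|A'|$, it has at most $|A'|$ nonabelian composition factors. Hence at most $|A'|$ of the factors of $Z^m$ act nontrivially on a given block.

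Put $s=|A'|+b$, which does not depend on $F$. Each $\sigma\in(\Sur(F,A)\sqcup\{*\})^s$ gives a homomorphism $\sigma:\Lambda\to Z^s$, where $*$ stands for the trivial homomorphism. Let $E_i=k[\Lambda^{i+1}]$ be the homogeneous bar resolution, and let $\bar E_i$ be the image of the natural map
\[
E_i\to\prod_\sigma k[(Z^s)^{i+1}]=(k\oplus C_A)^{\otimes s}\otimes k[Z^{s(i+1)}].
\]
Then $\bar E_\bullet$ is a quotient complex of $\Lambda$-modules, and $\bar E_b$ is tame by Lemma~\ref{lem:tensor}. The target of the natural map
\begin{equation}\label{eqn:detect}
H_b(\Lambda;\Phi)=H_b\bigl((\Phi\otimes E_\bullet)_\Lambda\bigr)\to H_b\bigl((\Phi\otimes\bar E_\bullet)_\Lambda\bigr)
\end{equation}
is a subquotient of $\Phi\otimes\bar E_b$, so it is tame. It remains to show that \eqref{eqn:detect} is injective.

We check this for one $F$ and one block $W$. Let $T$ be the set of factors of $Z^m$ acting nontrivially on $W$. By the K\"unneth formula, $H_b(\Lambda;W)=\bigoplus_JH_J$. Here $J$ runs over the sets of at most $b$ factors outside $T$, and $H_J$ is the part of dimension $b$ of
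\[
H_*(Z^T;W)\otimes\bigotimes_{i\in J}\tilde H_*(Z;k).
\]
For such a set $J_0$, the map $H_b(\Lambda;W)\to H_b(Z^{T\cup J_0};W)$ is injective on $\bigoplus_{J\subseteq J_0}H_J$ and kills the other summands. So these maps are jointly injective. Since $|T\cup J_0|\le s$, the projection $\Lambda\to Z^{T\cup J_0}$ is one of the maps $\sigma$, up to trivial coordinates. Hence each of them factors through \eqref{eqn:detect}.
\end{proof}

\begin{theorem}\label{thm:homology}
For every finite $H\in\cV$ and every $n$, the functor $H_n(K;k)$ on $\bfE_H$ is tame.
\end{theorem}
\begin{proof}
We show by induction on $j$ that $H_n(K/V_j;\Phi)$ is tame for all $n$ and all tame $\Phi$ on which $V_j$ acts trivially. This is clear for $j=0$. For $j\ge1$, the Hochschild--Serre spectral sequence
\[
E^2_{ab}=H_a\bigl(K/V_{j-1};H_b(\Lambda_j;\Phi)\bigr)\Longrightarrow H_{a+b}(K/V_j;\Phi)
\]
is a spectral sequence of functors on $\bfE_H$. Its terms are tame by Lemma~\ref{lem:layer} and the induction hypothesis, so the abutment is tame. Finally, take $j=t$ and $\Phi=k$.
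\end{proof}

\section{Resolutions of finite type}
\begin{proposition}\label{prop:bootstrap}
$(\mathrm{Y}_n)$ holds for all $n$. Hence all polynomial functors and all tame functors are $\FP_\infty$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Y1}, it suffices to deduce $(\mathrm{Y}_{n+1})$ from $(\mathrm{Y}_n)$. Fix $H$ and consider the bar complex of $K$. Its terms $k[K^i]$ are $\FP_\infty$ by Lemma~\ref{lem:finset}. Let $B_i\subseteq Z_i\subseteq k[K^i]$ be the boundaries and the cycles. By Theorem~\ref{thm:homology} and Lemma~\ref{lem:tame}, each $Z_i/B_i$ is $\FP_n$.

All the functors $B_i=k[K^{i+1}]/Z_{i+1}$ are $\FP_0$. If they are all $\FP_m$ with $m<n$, then all $Z_i$ are $\FP_m$, and so all $B_i$ are $\FP_{m+1}$. Therefore $B_1$ is $\FP_n$, and $H_1(K;k)=k[K]/B_1$ is $\FP_{n+1}$. The kernel of $H_1(K;k)\to Y$ is polynomial, so it is $\FP_n$ by Lemma~\ref{lem:poly}. Thus $Y$ is $\FP_{n+1}$.
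\end{proof}

We now let the prime $p$ vary and return to modules over the Lawvere theory $\bfL$ of $\cV$. Call $(H,M)$ a \emph{simple pair} if $H$ is a finite group, $M$ is a faithful simple $\bbF_pH$-module for some prime $p$, and $M\rtimes H\in\cV$. For $F\in\bfE_H$, the group $M\rtimes F$ embeds in $(M\rtimes H)\times F$, so $M$ is a Beck module over $F$. Conversely, every finite simple Beck module over $F_r$ arises in this way, with $H$ the image of $F_r$ in $\Aut(M)$.

\begin{lemma}\label{lem:pairs}
There are finitely many simple pairs up to isomorphism.
\end{lemma}
\begin{proof}
The group $M\rtimes H$ is a quotient of some $F_r$, so $M$ is a chief factor of $F_r$. Since $F_r$ embeds in a finite power of $G$, it has a normal series whose factors embed in $G$. By the Jordan--H\"older theorem, $|M|\le|G|$. Finally, $H\subseteq\Aut(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
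Suppose that we have an exact sequence of $\cU_\bfL$-modules
\begin{equation}\label{eqn:partial}
0\to\cN\to\cQ_{n-1}\to\dots\to\cQ_0\to\Omega_\bfL\to0
\end{equation}
in which the $\cQ_i$ are finitely generated and free. For $n=0$, we take $\cN=\Omega_\bfL$. It is enough to show that $\cN$ is finitely generated, since we can then extend the sequence by one step. The values of all these modules are finite, because the free Beck module of rank one over $F$ is a quotient of the finite ring $(\bbZ/|G|)F$. Also, $\Omega_\bfL(F)$ and the $\cQ_i(F)$ are free Beck modules, so \eqref{eqn:partial} is split exact at each $F$.

Let $(H,M)$ be a simple pair. For a $\cU_\bfL$-module $\cX$ with finite values, define a functor on $\bfE_H$ by
\[
\cX_M(F)=\Hom_{\bbZ F}(\cX(F),M)^*.
\]
This construction is right exact, and it preserves the exactness of \eqref{eqn:partial}. It sends $\Omega_\bfL$ to $\Der(F,M)^*$, which is $\FP_\infty$ by Lemma~\ref{lem:polyex} and Proposition~\ref{prop:bootstrap}. It sends the free module on a generator at $\omega\in F_m$ to $M^*\otimes\bigoplus_{\psi:F_m\to H}P_\psi$, which is $\FP_\infty$ by Lemma~\ref{lem:finset}. By Lemma~\ref{lem:fp}(1), $\cN_M$ is finitely generated.

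By Lemma~\ref{lem:pairs}, there is an $r$ such that $\cN_M$ is generated in rank at most $r$ for all simple pairs. Let $\cN'\subseteq\cN$ be the submodule generated by the finite sets $\cN(F_0),\dots,\cN(F_r)$. Then $(\cN/\cN')_M$ is a quotient of $\cN_M$ that vanishes in rank at most $r$, so it is zero. This holds for all simple pairs. Hence, for every $F$, the finite Beck module $(\cN/\cN')(F)$ has no simple quotient. Therefore $\cN=\cN'$.
\end{proof}

\section{Cocycles and Betti numbers}
By Theorem~\ref{thm:main}, the homology groups $\Tor_n^{\cU_\bfL}(\mathcal{M},\Omega_\bfL)$ of the theory are finitely generated for every $n$ and every right $\cU_\bfL$-module $\mathcal{M}$ whose values are finitely generated abelian groups. For the cohomology of individual groups, we obtain the following.

\begin{corollary}\label{cor:cocycles}
Let $\cV$ be generated by a finite group. There are finite sets $I_n$ and integers $m_i$ $(i\in I_n)$ with the following property. For every $B\in\cV$ and every $\bbZ B$-module $M$ with $M\rtimes B\in\cV$, the groups $H^*_\cV(B,M)$ are the cohomology of a complex with terms
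\[
C^n(B,M)=\prod_{i\in I_n}\Map(B^{m_i},M).
\]
Each component of the coboundary of $(f_i)_i$ is a finite sum of functions
\[
\vec b\mapsto\pm\,u(\vec b)\cdot f_i\bigl(w_1(\vec b),\dots,w_{m_i}(\vec b)\bigr),
\]
where the signs, the indices $i$ and the group words $u,w_1,\dots,w_{m_i}$ do not depend on $B$ or $M$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:cochains} to the resolution of Theorem~\ref{thm:main}. Each generator of $\cQ_{n+1}$ is mapped to an element of some $\cQ_n(F_m)$. This element is a finite sum of terms $\pm u\cdot[\alpha]$ with $u\in F_m$ and $\alpha:F_{m_i}\to F_m$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Take $H=1$, so that $\bfE_H$ is the category of all the groups $F_r$ and $K=F$. By Theorem~\ref{thm:homology}, the functor $H_n(F;k)$ is tame. By Lemma~\ref{lem:tame}, it has finite length.

Its dimension is an integer linear combination of dimensions of basic functors, so it suffices to prove the formula for a basic functor $\Phi$. By Lemma~\ref{lem:poly}, there is a polynomial $f$ such that $\dim\Phi^\flat(F_r,\chi)=f(r)$ for all surjections $\chi:F_r\to\bar A$. By \eqref{eqn:coinv} and Hall's formula for the number of generating tuples \cite{hall}, we have
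\[
\dim\Phi(F_r)=\frac{f(r)}{|\Aut\bar A|}\,|\Sur(F_r,\bar A)|=\frac{f(r)}{|\Aut\bar A|}\sum_{B\le\bar A}\mu(B,\bar A)\,|B|^r,
\]
where $\mu$ is the M\"obius function of the subgroup lattice of $\bar A$.
\end{proof}

\end{document}
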